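\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{ON THE STATIC INTERQUARK POTENTIAL\\ IN GAUGE THEORY WITH A DILATON}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interquark potentials in gauge theories with a massive dilaton are usually read off from the field of one source. Here the classical energy is minimized with all sources present, in the Abelian sector where these models are treated. In part I we give necessary and sufficient conditions for confinement in terms of the coupling function $F(\phi)$. For Dick's coupling $F=\beta+f^2/\phi^2$ with $\beta=0$, we solve the problem exactly for any neutral system of point charges. The quark--antiquark potential is $qf(mR+\ln R)$ at all distances, and the many-body potential is an entropic transport cost. For every $\beta>0$ the potential at large distance is $qf(mR+\lambda\ln R)+O(1)$, where $\lambda$ is the ground state energy of a planar Gross--Pitaevskii functional. The one-source potential misses this logarithm. In part II we discuss quarkonium, the width of the flux tube and the force between two mesons.

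\medskip
\noindent{\it Keywords:} dilaton, confinement, quark potential, exact solutions.
\end{abstract}

\section{Introduction}

A scalar field multiplying the gauge kinetic term turns the vacuum into a dielectric medium, and such a medium can confine electric flux \cite{KS,FL,tH}. Dick \cite{dick} found a coupling to a massive dilaton for which the field of a point source is known in closed form and has a linearly rising gauge potential. Other couplings were studied in \cite{DF,CMS,CSan,WS}. Chabab \cite{chabab} reviewed these models, stated a confinement criterion, and fitted Dick's potential to heavy quarkonium.

In these dilaton studies the interquark potential is the energy of a test charge in the field of one source. The equations are nonlinear, however, and an antiquark disturbs the dilaton as strongly as a quark does. The static potential should therefore be computed as the least energy with both sources present. This has been done in related theories. For the leading logarithm model, which has no propagating scalar, Adler and Piran \cite{AP} and Lehmann and Wu \cite{LW} found a linear potential with a logarithmic correction. Dipoles in the Pagels--Tomboulis model were studied in \cite{ASW}, and systems of several quarks in the chromodielectric model were computed numerically in \cite{MGLM}. We know of no analytic solution with several sources for the massive dilaton models. We obtain one here, together with matching upper and lower energy bounds for general couplings.

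The paper is organized as follows. Part I (Section 2) establishes the confinement criterion and then treats the Dick, Cornwall--Soni and Chabab--Sanhaji models. The main results are Theorems \ref{exact} and \ref{log}, on the Dick model. Part II (Section 3) draws phenomenological consequences, and Section 4 concludes.

\section{The effective theory with several sources}

We start from
\begin{equation}
{\cal L}=-\frac{1}{4F(\phi)}G^a_{\mu\nu}G_a^{\mu\nu}
+\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac12m^2\phi^2+{\cal J}^\mu_aA^a_\mu ,\qquad m>0 .
\end{equation}
As in the one-source solutions of \cite{dick,chabab}, sources and fields point along one fixed color direction. All our results are classical and concern this Abelian sector. A quark has charge $q=g\sqrt{(N_c-1)/2N_c}$. In terms of the electric displacement $D$, the energy and the Gauss law are
\begin{equation}\label{energy}
\cE[\phi,D]=\frac12\int\Big(|\nabla\phi|^2+m^2\phi^2+F(\phi)|D|^2\Big)d^3x,
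\qquad \nabla\cdot D=\rho .
\end{equation}
The magnetic field and $\dot\phi$ only add nonnegative terms, so we set them to zero.

The static energy $E$ is the infimum of $\cE$ over $\phi\in H^1(\R^3)$ and locally integrable $D$ obeying the Gauss law in the sense of distributions. Where $F=\infty$ we require $D=0$ and set $F|D|^2=0$. No symmetry is imposed. Each charge is spread over a spherical shell of radius $\eps$, and $\sigma_\eps$ denotes the uniform probability measure on such a shell. We write $E(R)$ for the static energy of charges $\pm q$ centered at points $x_\pm$ a distance $R$ apart. The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$ for large $R$.

The criterion of \cite{chabab} involves the radial solution $\phi(r)$ of the one-source problem. The following one concerns the pair and involves only $F$.

\begin{theorem}\label{crit}
Let $1/F$ be even, continuous, nonnegative, polynomially bounded and not identically zero. Fix $q,m,\eps$.

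(a) If $\liminf_{\phi\to0}\phi^2F(\phi)>0$, then $E(R)\asymp R$. Otherwise $E(R)=o(R)$.

(b) Suppose that on some interval $(0,\phi_1]$ the function $F$ is finite and nonincreasing, and $\phi^2F$ is nondecreasing. For large $r$ define $\phi_*(r)\in(0,\phi_1]$ by $mr^2\phi_*=q\sqrt{F(\phi_*)}$. Then
\begin{equation}\label{growth}
E(R)\asymp\int_{\phi_*(R)}^{\phi_1}F(\phi)^{3/4}\phi^{-1/2}\,d\phi .
\end{equation}
In particular, $E(R)\to\infty$ if and only if $\int_0^{\phi_1}F^{3/4}\phi^{-1/2}d\phi=\infty$.
\end{theorem}

Part (a) makes rigorous the type of flux tube argument used in \cite{KS,tH}.

\begin{proof}
{\it Lower bounds.} For a fixed $\phi_1>0$ put
\[
T(r)=\inf_{0<\phi\le\phi_1}\Big[qm\phi\sqrt{F(\phi)}+\frac{q^2F(\phi)}{r^2}\Big].
\]
Let $e(r)$ be the integral of the energy density over the sphere $S_r$ of radius $r$ about $x_+$. For almost every $r\in(\eps,R-\eps)$ the Gauss law gives $\int_{S_r}|D|\ge q$.

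Suppose that at least $q/2$ of this integral comes from the set $|\phi|>\phi_1$. There $1/F\le C|\phi|^p$ for some $p\ge2$. The Cauchy--Schwarz inequality and the Sobolev inequality on $S_r$, whose constant is uniform for $r\ge\eps$, give
\[
q^2/4\le Ce(r)\int_{S_r}|\phi|^p\le Ce(r)^{1+p/2},
\]
so $e(r)\ge c$. In the remaining case, at least $q/4$ comes from the set where $|\phi|\le\phi_1$ and $|D|\ge q/(16\pi r^2)$. On that set the energy density is at least $m|\phi|\sqrt F\,|D|$ and at least $qF|D|/(32\pi r^2)$. Hence in both cases
\begin{equation}\label{sphere}
e(r)\ge c\min\{1,T(r)\}.
\end{equation}
If $\liminf\phi^2F>0$ and $\phi_1$ is small, then $T\ge c$, and so $E(R)\ge cR$ for large $R$.

In case (b), define $r_0$ by $\phi_*(r_0)=\phi_1$, and for $r\ge r_0$ put
\[
\tau(r)=m^2r^2\phi_*^2=qm\phi_*\sqrt{F(\phi_*)}=q^2F(\phi_*)/r^2 .
\]
The hypotheses say that $\ln F$ is a Lipschitz function of $\ln\phi$ with slope in $[-2,0]$. Thus $\phi_*$ is well defined, it satisfies
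\begin{equation}\label{slope}
-2\le d\ln\phi_*/d\ln r\le-1,
\end{equation}
and $\tau$ is nonincreasing. The first term in $T$ is at least $\tau$ for $\phi\ge\phi_*$, and the second is at least $\tau$ for $\phi\le\phi_*$. So (\ref{sphere}) gives $E(R)\ge c\int_{r_0}^R\tau\,dr$ for large $R$.

{\it Upper bounds.} A uniformly charged ball can be changed into a concentric shell inside it by adding a bounded radial field supported in the ball. We use this at both charges, at a cost bounded independently of $R$.

For (a), take $\bar\phi>0$ with $F(\bar\phi)<\infty$, and $w\ge\max(\eps,1/m)$. Let $D$ be the line flux $q$ along the segment from $x_+$ to $x_-$, averaged over translations in a ball of radius $w$. Then $|D|\le Cq/w^2$. Let $\phi=\bar\phi$ within distance $w$ of the segment, decreasing linearly to zero at distance $2w$. This gives
\[
\limsup_{R\to\infty}E(R)/R\le C\big[m^2w^2\bar\phi^2+q^2F(\bar\phi)/w^2\big]
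\]
with an absolute constant, so $E(R)=O(R)$. If $\bar\phi^2F(\bar\phi)\to0$ along a sequence $\bar\phi\to0$, choose $w^2=q\sqrt{F(\bar\phi)}/(m\bar\phi)$. Then $w\to\infty$ and the right side tends to zero.

For (b), take the two cones with apexes $x_\pm$ whose common base is the disc of radius $R/2$ in the midplane. Send the flux $q$ radially out of $x_+$, uniformly in solid angle within the first cone, and likewise into $x_-$ within the second. The normal components agree on the base. Average over translations in a ball of radius $\eps$. If $d$ is the distance to the nearer charge, then $|D|\le C(\eps+d)^{-2}$, and $D=0$ for $d>R$. Put $\phi=\phi_*(\max\{d,r_0\})$ for $d\le R$, and cut this function off with a linear factor on $R\le d\le2R$. By (\ref{slope}), $|\nabla\phi|\le C\phi_*(d)/d$ for $d>r_0$. Therefore
\[
E(R)\le C+C\int_{r_0}^{2R}\tau\,dr\le C\int_{r_0}^R\tau\,dr .
\]
Finally, $r\tau=q^{3/2}m^{1/2}F(\phi_*)^{3/4}\phi_*^{1/2}$. Changing variables with (\ref{slope}) gives (\ref{growth}).
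\end{proof}

\subsection{Dick Model: exact solution for $\beta=0$}

Dick's coupling is $F=\beta+f^2/\phi^2$. The one-source solution of \cite{dick}, with its integration constant $y_0$ set to zero as in \cite{chabab}, gives a test charge $-q$ the energy
\begin{equation}\label{test}
U_1(R)=-\frac{\beta q^2}{4\pi R}+\frac{qf}{2}\ln\big(e^{2mR}-1\big).
\end{equation}

Take first $\beta=0$, and write $FD=-\nabla\Phi$. In the variables $u=\phi e^{\Phi/f}$ and $v=\phi e^{-\Phi/f}$, the static Lagrangian without sources is $-\frac12(\nabla u\cdot\nabla v+m^2uv)$. Away from the sources the field equations are therefore linear:
\[
Lu=Lv=0,\qquad L=-\nabla^2+m^2 .
\]
This substitution is an elliptic analogue of the Hopf--Cole transformation in Schr\"odinger's bridge problem \cite{leonard,CGP}. The entropy minimization and the factorization (\ref{factor}) below are also familiar in that subject.

Place charges $q_i>0$ at $x_i$ and $-\bar q_k<0$ at $\bar x_k$, with all points distinct and $\sum q_i=\sum\bar q_k$. Let $R_{ik}=|x_i-\bar x_k|$ and $K(x)=e^{-m|x|}/(4\pi|x|)$.

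\begin{theorem}\label{exact}
Let $F=f^2/\phi^2$. As $\eps\to0$ with the charges and positions fixed,
\begin{equation}\label{many}
E=f\min_P\sum_{i,k}P_{ik}\Big[mR_{ik}+\ln\frac{2R_{ik}}{\eps}
+\ln\frac{P_{ik}}{\sqrt{q_i\bar q_k}}\Big]+O(\eps),
\end{equation}
where $P_{ik}\ge0$, $\sum_kP_{ik}=q_i$ and $\sum_iP_{ik}=\bar q_k$. In particular, for every $R>0$,
\begin{equation}\label{two}
E(R)=qf\Big[mR+\ln\frac{2R}{\eps}\Big]+O(\eps).
\end{equation}
\end{theorem}

The divergent term $-f\sum_i q_i\ln\eps$ is a self-energy and does not depend on the positions.

\begin{proof}
{\it The fields of point charges.} The function of $P$ in (\ref{many}) is strictly convex, and $P\ln P$ has slope $-\infty$ at zero. So the minimizer is unique and has positive entries. The Lagrange conditions give numbers $a_i,b_k>0$ with
\begin{equation}\label{factor}
2fP_{ik}=a_ib_kK(x_i-\bar x_k).
\end{equation}
Define $u_0=\sum a_iK(x-x_i)$ and $v_0=\sum b_kK(x-\bar x_k)$, and set
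\begin{equation}\label{fields}
\phi_0=\sqrt{u_0v_0},\qquad \Phi_0=\frac f2\ln\frac{u_0}{v_0},\qquad
D_0=\frac{u_0\nabla v_0-v_0\nabla u_0}{2f}.
\end{equation}
These solve the field equations away from the charges. The constraints on $P$ read $a_iv_0(x_i)=2fq_i$ and $b_ku_0(\bar x_k)=2f\bar q_k$. Hence
$\nabla\cdot D_0=\sum q_i\delta_{x_i}-\sum\bar q_k\delta_{\bar x_k}$.

{\it An energy identity.} Let $K_\eps=K*\sigma_\eps$. It satisfies $LK_\eps=\sigma_\eps$ and $4\pi\eps K_\eps\le1$. It equals $K(x)\sinh(m\eps)/(m\eps)$ outside the shell, and $e^{-m\eps}\sinh(m|x|)/(4\pi\eps m|x|)$ inside. For $0\le\kappa\le\frac12$ put
\begin{align*}
u&=\sum_ia_iK_\eps(x-x_i)-4\pi\eps\kappa\sum_ku_0(\bar x_k)K_\eps(x-\bar x_k),\\
v&=\sum_kb_kK_\eps(x-\bar x_k)-4\pi\eps\kappa\sum_iv_0(x_i)K_\eps(x-x_i).
\end{align*}
In a small fixed ball about $\bar x_k$, the first sum in $u$ is at least $\frac34u_0(\bar x_k)$, and the subtracted term is at most $\frac12u_0(\bar x_k)+O(\eps)$. Outside these balls the subtracted term is uniformly $O(\eps)$ times the first sum. For small $\eps$, therefore, $u$ is at least a quarter of its first sum, and the same holds for $v$. In particular $u,v>0$, and $\nabla\ln u$, $\nabla\ln v$ and $\ln(u/v)$ are bounded for each $\eps$.

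Every admissible pair $(\phi,D)$ of finite energy satisfies
\begin{align}
\cE[\phi,D]={}&\frac12\int\Big|\nabla\phi-\frac\phi2\nabla\ln(uv)\Big|^2
+\frac12\int\Big|\frac{fD}{\phi}+\frac\phi2\nabla\ln\frac uv\Big|^2\nonumber\\
&+\frac14\int\frac{\phi^2}{uv}\,(vLu+uLv)+\frac f2\int\rho\ln\frac uv .\label{id}
\end{align}
To check this, expand the squares and integrate the two cross terms by parts, using the Gauss law and $\nabla^2\ln u+|\nabla\ln u|^2=\nabla^2u/u$. There is no contribution from infinity, because $\phi\in L^2$ and $D=\phi\,(D/\phi)\in L^1$. The last two integrals are surface integrals over the shells.

{\it Lower bound.} On the shell about $x_i$ we have, uniformly in $\kappa$,
\[
u=\frac{a_i}{4\pi\eps}\big(1+O(\eps)\big),\qquad v=v_0(x_i)\big(1-\kappa+O(\eps)\big),
\]
and hence $vLu+uLv=2fq_i(1-2\kappa+O(\eps))\sigma_\eps$. The shells about the $\bar x_k$ are treated in the same way, with $u$ and $v$ exchanged. Choose $\kappa=\frac12-M\eps$ with $M$ large and fixed. Then $vLu+uLv$ is a nonnegative measure of total mass $O(\eps)$. So $E$ is at least the last term of (\ref{id}), which equals
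\[
\frac f2\sum_iq_i\ln\frac{a_i^2}{4\pi\eps fq_i}+\frac f2\sum_k\bar q_k\ln\frac{b_k^2}{4\pi\eps f\bar q_k}+O(\eps)
=f\sum_{i,k}P_{ik}\ln\frac{a_ib_k}{4\pi\eps f\sqrt{q_i\bar q_k}}+O(\eps).
\]
By (\ref{factor}), this is the right side of (\ref{many}).

{\it Upper bound.} Take $\phi=\sqrt{uv}$. Obtain $D$ from $D_0$ by subtracting, inside each shell, the Coulomb field of the point charge at its center. Then $\nabla\cdot D=\rho$ exactly. The first term of (\ref{id}) vanishes and the third is $O(\eps)$. The second is
\[
\frac{f^2}{2}\int\frac{|D-D'|^2}{uv},\qquad D'=\frac{u\nabla v-v\nabla u}{2f}.
\]
Let $d$ be the distance to the nearest center. Inside the shells $|D|\le C/d$, $|D'|\le C/\eps$ and $uv\ge c/\eps$, so the contribution is $O(\eps^2)$.

Outside the shells, $u-u_0$ and $v-v_0$ are combinations, with coefficients $O(\eps)$, of the translates $K_l$ of $K$ to the various centers. Thus $D_0-D'$ is a combination, with coefficients $O(\eps)$, of the fields $K_l\nabla K_{l'}-K_{l'}\nabla K_l$ with $l\ne l'$. For such pairs $K_lK_{l'}\le Cu_0v_0$, so $|D_0-D'|\le C\eps(m+1/d)u_0v_0$. Since $uv\ge u_0v_0/16$ there, the contribution is at most
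\[
C\eps^2\int_{d>\eps}(m+1/d)^2u_0v_0=O(\eps^2|\ln\eps|).
\]
This proves (\ref{many}).
\end{proof}

\subsection{Dick Model: the logarithmic term for all $\beta$}

For $\beta>0$ the substitution no longer linearizes the equations. The large distance behavior is then governed by a planar problem. Define
\begin{equation}\label{GP}
\lambda(\gamma)=\min\Big\{\frac12\int_{\R^2}\big(|\nabla\chi|^2+|y|^2\chi^2+\gamma\chi^4\big)d^2y\ :\ \int_{\R^2}\chi^2\,d^2y=1\Big\}.
\end{equation}
This is the Gross--Pitaevskii ground state energy in a harmonic trap.

\begin{theorem}\label{log}
Let $F=\beta+f^2/\phi^2$ with $\beta\ge0$, and put $\gamma=\beta qm/f$. For $m\eps\le1$ and $mR\ge4$,
\begin{equation}\label{main}
E(R)=\frac{\beta q^2}{4\pi\eps}+qf\ln\frac1{m\eps}
+qf\Big[mR+\lambda(\gamma)\ln(mR)+O(1)\Big],
\end{equation}
where $|O(1)|$ is bounded by a constant depending only on $\gamma$. Moreover,
\begin{equation}\label{bounds}
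\sqrt{1+\frac{4\gamma}{9\pi}}\le\lambda(\gamma)\le\sqrt{1+\frac{\gamma}{2\pi}} .
\end{equation}
\end{theorem}

The first two terms of (\ref{main}) are self-energies, and the remainder stays bounded as the charges shrink to points. The ratio of the two bounds in (\ref{bounds}) never exceeds $\sqrt{9/8}$. At $\gamma=0$ they give $\lambda=1$, in agreement with (\ref{two}). The reduction to a trapped problem reflects the scale invariance of the planar Bose gas \cite{PR}, with distance along the tube in the role of imaginary time.

\begin{proof}
Measure lengths in units of $1/m$, and put $\phi=\sqrt{qfm}\,\psi$ and $D=qm^2J$. Then $\cE=qfI$, where
\[
I[\psi,J]=\frac12\int\Big(|\nabla\psi|^2+\psi^2+\frac{|J|^2}{\psi^2}+\gamma|J|^2\Big)d^3x .
\]
The charges are now $\pm1$, with $\eps\le1$ and $R\ge4$. Constants in this proof depend only on $\gamma$.

{\it The planar problem.} The minimum in (\ref{GP}) is attained at a smooth positive radial function $\chi_0$ that vanishes at infinity \cite{LSY}. It obeys
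\begin{equation}\label{EL}
\tfrac12\big(-\nabla^2+|y|^2\big)\chi_0=U\chi_0,\qquad U=\mu-\gamma\chi_0^2,\qquad
\mu=\lambda+\frac\gamma2\int\chi_0^4 .
\end{equation}
Evaluating this at a maximum of $\chi_0$ shows that $0\le U\le\mu$. A positive eigenfunction is a ground state, so for every $\chi\in H^1(\R^2)$,
\begin{equation}\label{gs}
\frac12\int\big(|\nabla\chi|^2+|y|^2\chi^2\big)\ge\int U\chi^2 .
\end{equation}
Outside a large disc $e^{-|y|^2/4}$ is a supersolution of (\ref{EL}), so $\chi_0\le Ce^{-|y|^2/4}$. Testing (\ref{EL}) against $|y|^2\chi_0$ then gives $\int|y|^2|\nabla\chi_0|^2<\infty$.

{\it Coordinates.} Let $r_\pm=|x-x_\pm|$, and let $\theta$ be the angle about the axis. Define prolate spheroidal coordinates $s\ge0$ and $0\le t\le R$ by
\[
r_+=s+t,\qquad r_-=s+R-t .
\]
Put
\[
y=\sqrt{2s}\,(\cos\theta,\sin\theta),\qquad W=\frac{2t(R-t)}{R},\qquad Y=|y|^2\Big(1+\frac sR\Big).
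\]
The coordinates $(s,t,\theta)$ are orthogonal, with
\[
|\nabla s|^2=\frac{Y}{W+Y},\quad|\nabla t|^2=\frac{W}{W+Y},\quad|\nabla\theta|^2=\frac1{WY},\quad d^3x=(W+Y)\,d^2y\,dt .
\]
Set $j=(W+Y)J\cdot\nabla t$. Since $J\in L^1$, we may test the Gauss law against Lipschitz functions of $t$. This gives
\begin{equation}\label{flux}
\int j\,d^2y=1\qquad\mbox{for almost every }t\in(1,R-1).
\end{equation}
We have $(W+Y)|J|^2\ge j^2/W$. The energy $e(t)$ per unit $t$ therefore satisfies
\begin{equation}\label{slice}
e(t)\ge\frac12\int\Big[Y\psi_s^2+\Big(\frac1Y+\frac1W\Big)\psi_\theta^2+W\psi_t^2+(W+Y)\psi^2
+\frac{j^2}{W}\Big(\frac1{\psi^2}+\gamma\Big)\Big]d^2y,
\end{equation}
with equality when $J$ is parallel to $\nabla t$.

{\it Lower bound between the charges.} We have $Y\ge2s$. Since $W\le R/2$, we also have
\[
\frac1Y+\frac1W\ge\frac1{2s}-\frac1{2(s+R)}+\frac2R\ge\frac1{2s}.
\]
So the first two terms in the bracket of (\ref{slice}) add up to at least $|\nabla_y\psi|^2$. With $\chi=\sqrt W\psi$,
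\[
e(t)\ge\frac12\int\Big(\chi^2+\frac{j^2}{\chi^2}\Big)d^2y
+\frac1{2W}\int\big(|\nabla_y\chi|^2+|y|^2\chi^2+\gamma j^2\big)d^2y .
\]
Apply (\ref{gs}), the inequality $j^2\ge2\chi_0^2|j|-\chi_0^4$, and the arithmetic--geometric mean inequality. The result is
\[
e(t)\ge\int|j|\Big[\sqrt{1+\frac{2U}W}+\frac{\mu-U}{W}\Big]d^2y-\frac{\mu-\lambda}{W}.
\]
The bracket decreases with $U$ on $[0,\mu]$. By (\ref{flux}),
\[
e(t)\ge\sqrt{1+\frac{2\mu}W}-\frac{\mu-\lambda}W\ge1+\frac\lambda W-\frac{\mu^2}{2W^2}.
\]
Now $\int_1^{R-1}dt/W=\ln(R-1)$. Also $\int_1^{R-1}dt/W^2\le2$, because $W\ge\min(t,R-t)$. Hence
\begin{equation}\label{middle}
\int_1^{R-1}e(t)\,dt\ge R-2+\lambda\ln(R-1)-\mu^2 .
\end{equation}

{\it Lower bound near the charges.} The unit balls about $x_\pm$ do not meet the region $1<t<R-1$. In one such ball $B$, with radial coordinate $r$, put $X=(1-r)\hat r/(2r)$. Expanding $\int_B|\nabla\psi+X\psi|^2\ge0$ gives
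\[
\int_B\big(|\nabla\psi|^2+\psi^2\big)\ge\int_B\frac{1-2r+3r^2}{4r^2}\,\psi^2\ge\int_B|X|^2\psi^2 .
\]
By the Gauss law, the energy in $B$ is then at least
\[
\int_B\Big(|X||J|+\frac\gamma2|J|^2\Big)\ge\int_\eps^1\Big(\frac{1-r}{2r}+\frac{\gamma}{8\pi r^2}\Big)dr
\ge\frac12\ln\frac1\eps+\frac\gamma{8\pi\eps}-C .
\]
Adding both balls to (\ref{middle}) proves the lower bound in (\ref{main}).

{\it Upper bound.} We build a configuration from pieces $(\psi_l,J_l)$ by setting $\psi^2=\sum\psi_l^2$ and $J=\sum J_l$. The Cauchy--Schwarz inequality gives $|\nabla\psi|^2\le\sum|\nabla\psi_l|^2$ and $|J|^2/\psi^2\le\sum|J_l|^2/\psi_l^2$. Thus
\begin{equation}\label{glue}
I[\psi,J]\le\sum_lI[\psi_l,J_l]+\gamma\sum_{l<l'}\int|J_l||J_{l'}| .
\end{equation}

The first piece is the tube. With $\eta(t)=\min\{1,(t-1)_+,(R-1-t)_+\}$, take
\[
\psi_1=\eta\,\chi_0(y)/\sqrt W,\qquad J_1=\eta\,\chi_0(y)^2\,\nabla t/W .
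\]
Then $j=\eta\chi_0^2$, and (\ref{slice}) is an equality. Where $\eta=1$ it reads
\[
e(t)=1+\frac\lambda W+\frac{W'^2}{8W^2}
+\frac1{4RW}\int|y|^2\big(|\nabla\chi_0|^2+|y|^2\chi_0^2\big)d^2y .
\]
Where $0<\eta<1$ we have $1\le W\le4$, so $e(t)\le C$. Since $|W'|\le2$, it follows that $I[\psi_1,J_1]\le R+\lambda\ln R+C$. The field $J_1$ is bounded, and
\[
\nabla\cdot J_1=\frac{\eta'\chi_0^2}{W+Y}=h_+-h_-,\qquad 0\le h_\pm\le Ce^{-r_\pm},\qquad\int h_\pm=1 .
\]

There are two further pieces at each end. We describe those at $x_+$; those at $x_-$ are their mirror images with the sign of $J$ reversed. For $b$ in the unit ball about $x_+$ and a unit vector $\omega$, define
\[
Z_b(b+r\omega)=\frac\omega{r^2}\int_r^\infty h_+(b+r'\omega)\,r'^2dr' .
\]
Then $\nabla\cdot Z_b=\delta_b-h_+$ and $|Z_b(x)|\le Ce^{-r_+/2}|x-b|^{-2}$. Average over $b$, and add the field $-(x-x_+)/4\pi$ inside the unit ball. This produces $J_2$ with $\nabla\cdot J_2=\sigma_1-h_+$ and $|J_2|\le Ce^{-r_+/2}$. With $\psi_2=e^{-r_+/4}$ we get $I[\psi_2,J_2]\le C$.

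For the last piece, let $J_3=\hat r_+/(4\pi r_+^2)$ on $\eps<r_+<1$ and zero elsewhere, so that $\nabla\cdot J_3=\sigma_\eps-\sigma_1$. Let $\psi_3=(2\pi\max\{r_+,\eps\})^{-1/2}$ for $r_+\le1$, decreasing linearly to zero at $r_+=2$. Direct integration gives
\[
I[\psi_3,J_3]\le\frac12\ln\frac1\eps+\frac\gamma{8\pi\eps}+C .
\]

The five pieces together obey the Gauss law. The two fields of type $J_3$ have disjoint supports. Every other cross term in (\ref{glue}) pairs a uniformly bounded field with one of uniformly bounded $L^1$ norm. This proves the upper bound in (\ref{main}).

{\it Bounds on $\lambda$.} For normalized $\chi$ let $S=\int|y|^2\chi^2$. The Gaussian $\chi^2=e^{-|y|^2/S}/(\pi S)$ has energy $\frac12[S+(1+\gamma/2\pi)/S]$, and minimizing over $S$ gives the upper bound. For any $\chi$, the uncertainty principle gives $\int|\nabla\chi|^2\ge1/S$. Also
\[
2S\le\int(3S-|y|^2)_+\,\chi^2\le\Big(9\pi S^3\int\chi^4\Big)^{1/2},
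\]
so $\int\chi^4\ge4/(9\pi S)$. The energy is thus at least $\frac12[S+(1+4\gamma/9\pi)/S]$, which gives the lower bound.
\end{proof}

\subsection{Cornwall--Soni Model}

The coupling of \cite{CS,DF} is $1/F=\phi/f$. The field energy is positive only on the branch $\phi\ge0$, and restricting to that branch is equivalent to taking $1/F=|\phi|/f$. More generally, for $1/F=|\phi/f|^\nu$, Theorem \ref{crit} gives
\begin{equation}\label{powers}
E(R)\asymp\begin{cases}
1,&0<\nu<2/3,\\
\ln R,&\nu=2/3,\\
R^{(3\nu-2)/(\nu+2)},&2/3<\nu<2,\\
R,&\nu\ge2 .
\end{cases}
\end{equation}
For $\nu=1$, the exponent $1/3$ found for one source in \cite{DF} is therefore also that of the pair. For general $\nu$, the one-source exponent $(3\nu-2)/(\nu+2)$ appears in \cite{WS}, where $\nu>2$ is excluded because the growth is faster than linear. Equation (\ref{powers}) shows that this faster growth does not occur for the pair, which is confined linearly.

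\subsection{Chabab--Sanhaji Model}

In \cite{CSan,chabab} the coupling is $F=(1-\beta\phi^2/f^2)^{-n}$, with $\beta,n>0$. We consider it in the range $\beta\phi^2\le f^2$, which contains both the vacuum and the solutions found there. In this range $F\ge1=F(0)$, so $\cE\ge\frac12\int|D|^2$. The right side is minimized by the Coulomb field, and equality holds for $\phi=0$. Hence, for $R\ge2\eps$,
\begin{equation}
E(R)=\frac{q^2}{4\pi\eps}-\frac{q^2}{4\pi R}.
\end{equation}
The model does not confine in its vacuum. The rising potentials of \cite{CSan,chabab} belong to a branch with $\phi^2\to f^2/\beta$ at infinity, where the energy density tends to $m^2f^2/2\beta>0$.

The power laws sought in those papers can still be obtained. By (\ref{powers}), the coupling $1/F=|\phi/f|^{2n}$ gives $E(R)\asymp R^{(3n-1)/(n+1)}$ for $1/3<n\le1$.

\section{Phenomenological Consequences}

Theorem \ref{log} confirms the string tension $qfm$ of the one-source potential (\ref{test}). The two potentials nevertheless differ by the unbounded amount $qf\lambda\ln(mR)+O(1)$. For $\beta=0$ they can be compared at every distance. The force between point charges is $qf(m+1/R)$, whereas (\ref{test}) gives $qfm/(1-e^{-2mR})$. As $mR\to0$, the latter is too small by a factor of two.

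The quarkonium fit of \cite{chabab} uses the confining term $A\ln(e^{2mR}-1)$, with $m=57$~MeV and $A=\frac43\times430$~MeV. We have
\[
0\le\ln(e^{2x}-1)-(x+\ln2x)=\ln\frac{\sinh x}{x}\le\frac{x^2}6 .
\]
For $R\le1$~fm, that term therefore agrees to within about 8~MeV with the exact law (\ref{two}) at $qf=A$, up to an additive constant. The fitted shape survives, but its interpretation changes. The exact law identifies $A$ with $qf$ instead of $qf/2$, and the asymptotic tension becomes $Am$ instead of $2Am$.

The fit also contains a Coulomb term, which requires $\beta>0$. Taking $qf=A$ and $\beta q^2/4\pi=\frac43\alpha_s$, with the charmonium value $\alpha_s=0.31$ of \cite{chabab}, the bounds (\ref{bounds}) give $1.03<\lambda<1.05$. We have not refitted the spectrum.

The fields (\ref{fields}) also give the shape of the flux tube for $\beta=0$. Integrating $D_0$ over the midplane, the fraction of the flux passing farther than $\varrho$ from the axis is
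\[
\frac{R^2}{R^2+4\varrho^2}\,\exp\Big[-m\big(\sqrt{R^2+4\varrho^2}-R\big)\Big].
\]
The width thus grows as $\sqrt{R/2m}$. A fluctuating string, in contrast, has a squared width proportional to $\ln R$ and a correction $-\pi/12R$ to the linear potential \cite{luscher,LMW}. Both the width and the logarithm in (\ref{main}) distinguish the classical Dick model from such a string.

Finally, consider two quarks and two antiquarks of equal charge along the same color direction, again with $\beta=0$. Put $c_{ik}=mR_{ik}+\ln(2R_{ik}/\eps)$. The matrix $P$ has one free parameter, and minimizing (\ref{many}) over it gives
\begin{equation}
E=-2qf\ln\Big[e^{-(c_{11}+c_{22})/2}+e^{-(c_{12}+c_{21})/2}\Big]+O(\eps).
\end{equation}
This is a smooth version of the flip-flop rule \cite{lenz}, which selects the cheaper of the two pairings. Here it follows from the field theory with no extra parameter. For two mesons of fixed sizes whose centers are a large distance $d$ apart, the interaction energy is asymptotic to
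\[
-2qf\sqrt{R_{11}R_{22}}\;e^{m(R_{11}+R_{22})/2}\,\frac{e^{-md}}{d}.
\]
It is a Yukawa attraction with the dilaton mass, with no power law tail.

\section{General conclusion}

We have studied the static energy of massive dilaton gauge theories with all sources acting on the dilaton. Linear confinement holds exactly when $\phi^2F(\phi)$ stays away from zero near the vacuum. Under a monotonicity assumption, weaker confinement is decided by one integral of $F$. The Dick model with $\beta=0$ is exactly solvable for any neutral system of point charges along one color direction. For $\beta>0$ its quark--antiquark potential is determined at large distance up to a bounded term, and it contains a logarithm that the one-source calculation misses.

Our results do not cover non-Abelian configurations, quantum corrections, or baryons, whose charges span more than one color direction. The potential at intermediate distances for $\beta>0$, which a new quarkonium fit would need, also remains to be computed.

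\end{document}
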